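\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\Cyl}{\mathbf{C}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of non-squeezing for the NLKG]{A short proof of symplectic non-squeezing for the cubic Klein-Gordon equation on $\bT^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Mendelson's local-in-time and conditional long-time non-squeezing theorems for the defocusing cubic Klein-Gordon equation in the critical space $H^{1/2}(\bT^3)\times H^{-1/2}(\bT^3)$. The long-time theorem is deduced from Gromov's theorem and the classical Strichartz estimates alone. The point is to compare the full and truncated flows in $H^{1/3}\times H^{-2/3}$, where a linear estimate shows that they differ by $O(N^{-1/6})$. In a separate final section, we remove the hypothesis on the truncated flows with the same tools.
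\end{abstract}

\maketitle

\section{Introduction}

This note concerns the real-valued Cauchy problem
\begin{equation}\label{equ:nlkg}
\left\{\begin{aligned}
&u_{tt}-\Delta u+u+u^3=0,\\
&(u,\partial_t u)\big|_{t=0}=\bu=(u_0,u_1)\in\cH^{1/2},
\end{aligned}\right.
\end{equation}
on $\bT^3=(\bR/2\pi\bZ)^3$, where $\cH^s:=H^s(\bT^3)\times H^{s-1}(\bT^3)$. The space $\cH^{1/2}$ is both the symplectic phase space of the equation and its critical space. A solution on $[0,T]$ is a function $u\in L^4([0,T]\times\bT^3)$ with $(u,\partial_tu)\in C([0,T];\cH^{1/2})$ which obeys Duhamel's formula. We write $\Phi(t)\bu=(u(t),\partial_tu(t))$. Solutions are unique and exist locally in time. To our knowledge, global existence for large data in $\cH^{1/2}$ is still open.

To describe balls and cylinders, let $(e_k)_{k\in\bZ^3}$ be the real trigonometric orthonormal basis of $L^2(\bT^3)$, with $-\Delta e_k=|k|^2e_k$. As in \cite{M}, we use the real Fourier coefficients $\widehat f(k)=\int fe_k$. With $\jb{k}=(1+|k|^2)^{1/2}$, put
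\[
\zeta_k(\bu)=\jb{k}^{1/2}\widehat u_0(k)+i\jb{k}^{-1/2}\widehat u_1(k),
\qquad
\|\bu\|_{\cH^s}^2=\sum_k\jb{k}^{2s-1}|\zeta_k(\bu)|^2 .
\]
Let $\Ball_R(u_*)$ be the closed ball in $\cH^{1/2}$ with center $u_*$ and radius $R$. Given $k_0\in\bZ^3$ and $z=z_0+iz_1\in\bC$, set $\alpha=\jb{k_0}^{1/2}z_0+i\jb{k_0}^{-1/2}z_1$ and
\[
d(\bu)=|\zeta_{k_0}(\bu)-\alpha|,
\qquad
\Cyl_r(z;k_0)=\{\bu\in\cH^{1/2}: d(\bu)\le r\}.
\]
Thus $d$ is the distance to the axis of the cylinder $\Cyl_r(z;k_0)$.

Gromov \cite{G} proved that in finite dimensions no symplectomorphism takes a ball into a cylinder of smaller radius. This fails for general symplectomorphisms of a Hilbert space, by a recent example of Abbondandolo \cite{A}. Kuksin \cite{Ku} proved it for certain flows which are compact perturbations of linear ones, and Bourgain \cite{B95} applied this to subcritical Klein-Gordon equations. A second method, which transfers Gromov's theorem from a frequency truncation of the equation, was used by Bourgain \cite{B94} for the cubic NLS on the circle and by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} for KdV. The first results at critical regularity are those of Mendelson \cite{M} for \eqref{equ:nlkg}. Killip, Visan and Zhang \cite{KVZ} then treated the cubic NLS on $\bR^2$, which is also critical.

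\subsection{Statement of main results}
We give new proofs of the two main theorems of \cite{M}. In the first, $\Pi_N$ is the sharp projection to frequencies $|k|\le N$.

\begin{thm}[{\cite[Theorem 1.1]{M}}]\label{thm:local}
Let $0<\eta<R$, $k_0\in\bZ^3$, $z\in\bC$ and $u_*\in\cH^{1/2}$. There are $N=N(R,k_0)$ and $\sigma=\sigma(\eta,N,u_*)>0$ such that
\[
\Phi(t)\bigl(\Pi_N\Ball_R(u_*)\bigr)\not\subseteq\Cyl_r(z;k_0)
\qquad\text{whenever } 0\le t\le\sigma \text{ and } r<R-\eta .
\]
\end{thm}

The second theorem, which is the substantial one, involves the smooth projections $P_N=\psi(-N^{-2}\Delta)$ and the truncated equation
\begin{equation}\label{equ:trunc}
(u_N)_{tt}-\Delta u_N+u_N+P_N\bigl[(P_Nu_N)^3\bigr]=0,
\qquad (u_N,\partial_tu_N)\big|_{t=0}=\bu .
\end{equation}
Its flow, which is globally defined, is denoted by $\Phi_N$.

\begin{thm}[{\cite[Theorem 1.2]{M}}]\label{thm:cond}
Let $R,T>0$, $k_0\in\bZ^3$, $z\in\bC$ and $u_*\in\cH^{1/2}$. Assume that, for some $K$ and every $\bu\in\Ball_R(u_*)$, the solution $u$ of \eqref{equ:nlkg} exists on $[0,T]$ and
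\begin{equation}\label{equ:hyp}
\|u\|_{L^4([0,T]\times\bT^3)}+\sup_N\|P_Nu_N\|_{L^4([0,T]\times\bT^3)}\le K .
\end{equation}
Then
\begin{equation}\label{equ:concl}
\Phi(T)\bigl(\Ball_R(u_*)\bigr)\not\subseteq\Cyl_r(z;k_0)\qquad\text{for all } r<R .
\end{equation}
Moreover, there is $\rho_0(T)>0$ such that the assumption is satisfied whenever $\Ball_R(u_*)\subseteq\Ball_{\rho_0}(0)$.
\end{thm}

A further argument, not needed for Theorems \ref{thm:local} and \ref{thm:cond}, shows that the second term in \eqref{equ:hyp} can be dropped.

\begin{thm}\label{thm:full}
The conclusion \eqref{equ:concl} holds as soon as, for some $K$ and every $\bu\in\Ball_R(u_*)$, the solution $u$ of \eqref{equ:nlkg} exists on $[0,T]$ and satisfies $\|u\|_{L^4([0,T]\times\bT^3)}\le K$.
\end{thm}

\begin{rmk}
The closest work after \cite{M} is \cite{KVZ}. Its introduction already points out that Theorem \ref{thm:local} has an elementary proof, by comparison with the linear flow in the energy space. Our proof of that theorem only streamlines this observation. It is also stated there, without details, that the methods of \cite{KVZ} yield Theorem \ref{thm:full}. Those methods combine a slowly varying truncation with an induction on the size of the data and concentration compactness. In Section \ref{sec:slow} we borrow the idea of a slowly varying truncation, but we need neither of the other two ingredients.
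\end{rmk}

\subsection{Overview of Proof}

\subsubsection{Approximation below the critical regularity}
Like \cite{M}, we follow the scheme of \cite{B94}, in which the difficulty is to compare $\Phi$ with $\Phi_N$ uniformly on a ball. In \cite{M} this is done with $U^p$ and $V^p$ spaces, refined bilinear estimates, a pigeonhole argument in frequency, and a nonlinear stability theory in adapted norms. We replace all of these by the following estimate, whose proof takes a few lines.

\begin{thm}\label{thm:approx}
Let $\|\bu\|_{\cH^{1/2}}\le\rho$, and suppose that the solutions of \eqref{equ:nlkg} and \eqref{equ:trunc} with data $\bu$ exist on $[0,T]$ and satisfy \eqref{equ:hyp}. Then, for $N\ge1$,
\[
\sup_{0\le t\le T}\|\Phi(t)\bu-\Phi_N(t)\bu\|_{\cH^{1/3}}\le C(\rho,T,K)\,N^{-1/6}.
\]
\end{thm}

The reason is as follows. With $v=P_Nu_N$, the difference $u-v$ solves a \emph{linear} Klein-Gordon equation with potential $V=u^2+uv+v^2$, up to an error at frequencies $\gtrsim N$. The hypothesis \eqref{equ:hyp} bounds $V$ in $L^2_{t,x}$. With such a potential, the linear equation can be estimated in $\cH^{1/3}$ just as well as in $\cH^{1/2}$. The error is merely bounded in $\cH^{1/2}$, but it is $O(N^{-1/6})$ in $\cH^{1/3}$.

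\begin{rmk}
Estimating differences in a weaker norm than solutions is a classical device for quasilinear equations; see for instance \cite{Ka}. The ill-posedness of \eqref{equ:nlkg} below $\cH^{1/2}$ is no obstacle to using it here, since the only equation we estimate there is linear.
\end{rmk}

\subsubsection{From Gromov's theorem to conditional non-squeezing}
We use Gromov's theorem in this form.

\begin{thm}[{\cite[\S0.3.A]{G}}]\label{thm:gromov}
Let $\phi=(\phi_1,\dots,\phi_m)$ be a symplectomorphism of $\bC^m$ with its standard symplectic form, and let $B$ be a Euclidean ball of radius $R$. Then $\sup_B|\phi_j-\alpha|\ge R$ for every $j$ and every $\alpha\in\bC$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Gromov's theorem applies to the truncated flow (Proposition \ref{prop:trunc}) and gives $\sup_{\Ball_R(u_*)}d\circ\Phi_N(T)\ge R$. The function $d$ is Lipschitz on $\cH^{1/3}$ with constant $\jb{k_0}^{1/6}$. Hence Theorem \ref{thm:approx}, with $\rho=\|u_*\|_{\cH^{1/2}}+R$, yields
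\[
\sup_{\Ball_R(u_*)}d\circ\Phi(T)\ge R-C(\rho,T,K)\jb{k_0}^{1/6}N^{-1/6}.
\]
Letting $N\to\infty$ proves \eqref{equ:concl}. The assertion about small data is Lemma \ref{lem:small}.
\end{proof}

\subsection{Local-in-time non-squeezing}
Here Gromov's theorem is not needed. We use the classical fact that data in $\cH^1$ give global solutions in $C(\bR;\cH^1)$, with conserved energy $\frac12\|(u,\partial_t u)\|_{\cH^1}^2+\frac14\int u^4$. It rests on a contraction argument using $H^1\subset L^6$; see \cite{J}, or \cite[\S1.2]{T}, whose proof is unaffected by the mass term.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take any integer $N\ge\max(R,|k_0|)$. Every $\bu\in\Pi_N\Ball_R(u_*)$ satisfies $\|\bu\|_{\cH^1}\le\jb{N}^{1/2}(\|u_*\|_{\cH^{1/2}}+N)$. By conservation of energy, $\partial_t\Phi(t)\bu=(u_t,\Delta u-u-u^3)$ is bounded in $\cH^0$ in terms of $N$ and $u_*$. Since $|k_0|\le N$, the function $t\mapsto d(\Phi(t)\bu)$ is Lipschitz with a constant $L=L(N,u_*)>0$.

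The two points $\Pi_Nu_*\pm R(\jb{k_0}^{-1/2}e_{k_0},0)$ lie in $\Pi_N\Ball_R(u_*)$, and their $\zeta_{k_0}$ coordinates are $2R$ apart. So one of them, say $\bu$, has $d(\bu)\ge R$. For $0\le t\le\sigma:=\eta/L$ we get $d(\Phi(t)\bu)\ge R-\eta>r$.
\end{proof}

\subsubsection*{Notation}
Space-time norms are taken on $[0,T]\times\bT^3$ unless another time interval is indicated. Constants implicit in $\lesssim$ may depend on $T$. The cutoff $\psi\in C_c^\infty(\bR)$ takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[4,\infty)$. (For Theorems \ref{thm:cond} and \ref{thm:approx}, any real $\psi\in C_c^\infty(\bR)$ with $\psi(0)=1$ works equally well.) With $\jb{\nabla}=(1-\Delta)^{1/2}$, we put
\begin{align*}
S\bu(t)&=\cos(t\jb{\nabla})u_0+\frac{\sin(t\jb{\nabla})}{\jb{\nabla}}u_1,\\
DF(t)&=\int_0^t\frac{\sin((t-\tau)\jb{\nabla})}{\jb{\nabla}}F(\tau)\,d\tau .
\end{align*}
Duhamel's formula for \eqref{equ:nlkg} then reads $u=S\bu-D(u^3)$.

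\subsubsection*{Organization of Paper}
Section \ref{sec:sympl} applies Gromov's theorem to truncated flows, and Section \ref{sec:prelim} records the linear estimates. Section \ref{sec:approx} proves Theorem \ref{thm:approx} and the small data bound, which completes the proof of Theorem \ref{thm:cond}. Section \ref{sec:slow} proves Theorem \ref{thm:full}.

\section{Symplectic structure of the truncated flows}\label{sec:sympl}

Let $A=a(-\Delta)$, where $a$ is real and compactly supported. Let $\Phi_A$ be the flow of \eqref{equ:trunc} with $A$ in place of $P_N$.

\begin{prop}\label{prop:trunc}
The flow $\Phi_A$ is globally defined on $\cH^{1/2}$, and
\[
\sup_{\Ball_R(u_*)}d\circ\Phi_A(T)\ge R .
\]
\end{prop}

\begin{proof}
Choose $M\ge|k_0|$ with $\Pi_MA=A$. The modes $|k|>M$ evolve freely and do not affect the others. The coordinates $\zeta_k=x_k+iy_k$, $|k|\le M$, identify $\Pi_M\cH^{1/2}$ isometrically with some $\bC^m$. They satisfy $\dot x_k=\partial H/\partial y_k$ and $\dot y_k=-\partial H/\partial x_k$, where
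\[
H=\frac12\sum_{|k|\le M}\jb{k}\,|\zeta_k|^2+\frac14\int_{\bT^3}\Bigl(\sum_{|k|\le M}\jb{k}^{-1/2}x_k\,Ae_k\Bigr)^4 .
\]
This polynomial has compact sublevel sets, so it generates a global flow of symplectomorphisms. Finally, $\Pi_M\Ball_R(u_*)$ is a ball of radius $R$ in $\bC^m$, and Theorem \ref{thm:gromov} applies.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Strichartz estimates}
For $s\in\{\frac13,\frac12\}$, let $X^s$ consist of the functions $u$ with $(u,\partial_tu)\in C([0,T];\cH^s)$ for which the norm below is finite, and define $Y^s$ alongside:
\begin{align*}
\|u\|_{X^{1/2}}&=\|(u,\partial_tu)\|_{L^\infty_t\cH^{1/2}}+\|u\|_{L^4_{t,x}},
&Y^{1/2}&=L^{4/3}_{t,x},\\
\|u\|_{X^{1/3}}&=\|(u,\partial_tu)\|_{L^\infty_t\cH^{1/3}}+\|u\|_{L^6_tL^3_x},
&Y^{1/3}&=L^{3/2}_tL^{6/5}_x .
\end{align*}
For both values of $s$ and any time interval $I$, H\"older's inequality gives
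\begin{equation}\label{equ:holder}
\|Vw\|_{Y^s(I)}\le\|V\|_{L^2(I\times\bT^3)}\|w\|_{X^s(I)} .
\end{equation}

\begin{prop}[Strichartz estimates]\label{prop:strichartz}
There is $C_T\ge1$ such that, for $s\in\{\frac13,\frac12\}$ and on every interval $[0,\tau]\subseteq[0,T]$,
\[
\|S\bu+DF\|_{X^s}\le C_T\bigl(\|\bu\|_{\cH^s}+\|F\|_{Y^s}\bigr).
\]
\end{prop}

\begin{proof}
This is standard; we recall how it follows from the wave estimate
\[
\|e^{\pm it|\nabla|}f\|_{L^q_tL^p_x}\lesssim\|f\|_{H^{2/q}},
\qquad \tfrac1q+\tfrac1p=\tfrac12,\quad 2<q\le\infty,
\]
for which see \cite{GV,LS}, and \cite[\S1.3]{T} for the statement on $\bT^3$. The operator $\jb{\nabla}-|\nabla|$ is bounded on $H^{2/q}$. So Duhamel's formula and Minkowski's inequality give the same estimate for $e^{\pm it\jb{\nabla}}$. The pairs $(q,p)=(4,4)$ and $(6,3)$ then bound $S\bu$. The duals of the estimates for $(4,4)$ and $(3,6)$ bound $(DF,\partial_tDF)$ in $C_t\cH^s$. Composing the two bounds and applying the Christ--Kiselev lemma \cite{CK}, which is permitted since $\frac43<4$ and $\frac32<6$, bounds the remaining norm of $DF$.
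\end{proof}

\subsection{Frequency projections}
The kernel of $P_N$ is the periodization of $N^3\kappa(Nx)$ for a fixed Schwartz function $\kappa$. Hence $P_N$ is bounded on every $L^p(\bT^3)$, $1\le p\le\infty$, and on $X^s$, uniformly in $N$. It commutes with $S$ and $D$.

\begin{lem}\label{lem:gain}
We have $X^{1/2}\subset X^{1/3}$ and
\[
\|(1-P_N)f\|_{X^{1/3}}\lesssim N^{-1/6}\|f\|_{X^{1/2}} .
\]
\end{lem}

\begin{proof}
For the Sobolev part of the norm, use Plancherel's theorem. For the other part, use H\"older's inequality
\[
\|g\|_{L^6_tL^3_x}\le\|g\|_{L^4_{t,x}}^{2/3}\,\|g\|_{L^\infty_tL^2_x}^{1/3}
\]
together with $\|(1-P_N)f\|_{L^2_x}\lesssim N^{-1/2}\|f\|_{H^{1/2}}$.
\end{proof}

\section{Approximation of the flow}\label{sec:approx}

\subsection{The linear equation with a potential}

\begin{lem}\label{lem:linear}
Let $s\in\{\frac13,\frac12\}$. Suppose that on an interval $[0,\tau]\subseteq[0,T]$ we have $w,g\in X^s$, $\|V\|_{L^2_{t,x}}\le L$ and $w=g-D(Vw)$. Then, on that interval,
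\[
\|w\|_{X^s}\le C(T,L)\|g\|_{X^s}.
\]
\end{lem}

\begin{proof}
Choose $0=t_0<\dots<t_J=\tau$, with $J\le1+(2C_TL)^2$, such that $V$ has $L^2_{t,x}$ norm at most $1/(2C_T)$ on each $[t_{j-1},t_j]$. Put $a_0=0$ and $a_j=\|w\|_{X^s([0,t_j])}$ for $j\ge1$. Proposition \ref{prop:strichartz} and \eqref{equ:holder} give
\[
a_j\le\|g\|_{X^s}+C_TL\,a_{j-1}+\tfrac12a_j .
\]
Absorb the last term and iterate $J$ times.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}
Let $v=P_Nu_N$ and $h=D(v^3)$, so that
\[
u=S\bu-D(u^3),\qquad u_N=S\bu-P_Nh .
\]
Since $\|v^3\|_{Y^{1/2}}\le K^3$, Proposition \ref{prop:strichartz} gives $\|h\|_{X^{1/2}}+\|u_N\|_{X^{1/2}}\lesssim\rho+K^3$. Subtracting the two equations and adding $u_N-v=(1-P_N)u_N$, we find
\[
u-v=(1-P_N)(u_N-h)-D\bigl(V(u-v)\bigr),\qquad V=u^2+uv+v^2 .
\]
Here $\|V\|_{L^2_{t,x}}\le K^2$. Lemma \ref{lem:linear} with $s=\frac13$ and Lemma \ref{lem:gain} therefore give
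\[
\|u-u_N\|_{X^{1/3}}\le\|u-v\|_{X^{1/3}}+\|(1-P_N)u_N\|_{X^{1/3}}\le C(\rho,T,K)N^{-1/6},
\]
as claimed. \qed

\begin{rmk}\label{rmk:lip}
Let $u,\widetilde u$ be two solutions of \eqref{equ:nlkg} with $L^4_{t,x}$ norms at most $K$. Applying Lemma \ref{lem:linear} to their difference gives
\[
\|u-\widetilde u\|_{X^{1/3}}\le C(T,K)\|\bu-\widetilde\bu\|_{\cH^{1/3}} .
\]
This contains uniqueness. It also shows that if two data in $\Ball_\rho(0)$ agree at frequencies up to $N_*$, then at frequencies up to $N'$ the solutions differ by $O((N'/N_*)^{1/6})$ in $\cH^{1/2}$. The bound in \cite[Theorem 1.8]{M} is $O((\log(N_*/N'))^{-\theta})$.
\end{rmk}

\subsection{Small data}

\begin{lem}\label{lem:small}
There are $\rho_0>0$ and $K$, depending only on $T$, such that for all $\bu\in\Ball_{\rho_0}(0)$ the solution of \eqref{equ:nlkg} exists on $[0,T]$ and \eqref{equ:hyp} holds.
\end{lem}

\begin{proof}
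Let $A$ be the identity or $P_N$, and put $\Gamma f=S\bu-DA[(Af)^3]$. With all norms taken in $X^{1/2}$, Proposition \ref{prop:strichartz} gives
\[
\|\Gamma0\|\le C_T\rho_0,\qquad
\|\Gamma f-\Gamma g\|\lesssim\bigl(\|f\|^2+\|g\|^2\bigr)\|f-g\|,
\]
uniformly in $A$. For small $\rho_0$, the map $\Gamma$ is thus a contraction of the ball $\|f\|\le2C_T\rho_0$. Its fixed point is $u$ or $u_N$, respectively.
\end{proof}

The proof of Theorem \ref{thm:cond} is now complete.

\section{Slowly varying truncations}\label{sec:slow}

To prove Theorem \ref{thm:full} we follow \cite{KVZ} in using a truncation whose symbol passes very slowly from $1$ to $0$. For $j,n\ge1$, let
\[
M_j=2^{4^j},\qquad Q_j=P_{6M_j},\qquad A=A_n=\frac1n\sum_{j=n+1}^{2n}Q_j .
\]
The symbol of $A$ is compactly supported, takes values in $[0,1]$, and equals $1$ for $|k|\le M_n$. Moreover, $A$ is bounded on $L^p$ and on $X^{1/2}$ uniformly in $n$.

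\subsection{A commutator estimate}
The next lemma says that $A$ acts on triple products almost like a scalar. Its proof is an averaged form of the splitting into low, middle and high frequencies used in \cite{CKSTT} and \cite[\S7]{M}.

\begin{lem}\label{lem:comm}
On every interval $[0,\tau]\subseteq[0,T]$,
\[
\|A(f_1f_2f_3)-(Af_1)f_2f_3\|_{L^{4/3}_{t,x}}\lesssim n^{-1/4}\prod_{i=1}^3\|f_i\|_{X^{1/2}} .
\]
\end{lem}

\begin{proof}
Assume $\|f_i\|_{X^{1/2}}\le1$, and put $\Delta_j=P_{M_{j+1}}-P_{M_j}$. We claim that
\begin{equation}\label{equ:single}
\|Q_j(f_1f_2f_3)-(Q_jf_1)f_2f_3\|_{L^{4/3}_{t,x}}\lesssim M_j^{-1}+\sum_{i=1}^3\|\Delta_jf_i\|_{L^4_{t,x}} .
\end{equation}
Write $f_i=f_i^{lo}+\Delta_jf_i+f_i^{hi}$, where $f_i^{lo}=P_{M_j}f_i$ and $f_i^{hi}=(1-P_{M_{j+1}})f_i$. All the pieces are bounded in $L^4_{t,x}$. We have $Q_jf_i^{lo}=f_i^{lo}$ and $Q_jf_i^{hi}=0$, and the $H^{1/2}$ bound gives
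\[
\|f_i^{lo}\|_{L^\infty_{t,x}}\lesssim M_j,\qquad
\|f_i^{hi}\|_{L^\infty_tL^2_x}\lesssim M_{j+1}^{-1/2}=M_j^{-2}.
\]
Expanding the left side of \eqref{equ:single} trilinearly produces four kinds of terms.
\begin{itemize}
\item A term with a factor $\Delta_jf_i$ is $O(\|\Delta_jf_i\|_{L^4_{t,x}})$ by H\"older's inequality.
\item The term with three low factors vanishes, because their product has frequencies at most $6M_j$.
\item A term with both low and high factors, and no others, is $Q_j$ or $Q_j-1$ applied to the product. Placing a low factor in $L^\infty_{t,x}$, a high factor in $L^2_{t,x}$ and the third in $L^4_{t,x}$ bounds it by $O(M_j\cdot M_j^{-2})$.
\item The term with three high factors is $Q_j(f_1^{hi}f_2^{hi}f_3^{hi})$. By Bernstein's inequality from $L^1_x$ to $L^{4/3}_x$, its norm is
\[
\lesssim M_j^{3/4}\|f_1^{hi}\|_{L^\infty_tL^2_x}\|f_2^{hi}\|_{L^4_{t,x}}\|f_3^{hi}\|_{L^4_{t,x}}\lesssim M_j^{-5/4}.
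\]
\end{itemize}
This proves \eqref{equ:single}.

The map $f\mapsto(\Delta_jf)_j$ is bounded from $L^p$ to $\ell^p(L^p)$ for $p=2$ by Plancherel's theorem, for $p=\infty$ by the uniform bound on $P_N$, and hence for $p=4$ by interpolation. Therefore $\sum_{j=n+1}^{2n}\|\Delta_jf_i\|_{L^4_{t,x}}\lesssim n^{3/4}$. Averaging \eqref{equ:single} over $j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}
Let $\bu\in\Ball_R(u_*)$ and $\rho=\|u_*\|_{\cH^{1/2}}+R$. Let $w$ be the solution of the truncated equation,
\[
w=S\bu-DA\bigl[(Aw)^3\bigr],\qquad\text{and put}\qquad v=A^2w .
\]
By Proposition \ref{prop:trunc}, $w$ is global. It lies in $X^{1/2}$ because $w-S\bu$ has finitely many Fourier modes. We compare $v$ with the solution $u$ of \eqref{equ:nlkg} with data
\[
\by=u_*+A^2(\bu-u_*)\in\Ball_R(u_*).
\]
By hypothesis, $\|u\|_{L^4_{t,x}}\le K$.

Let $C_1\ge1$ be the constant of Lemma \ref{lem:linear} for $L=(K+1)^2$, and set $\Lambda=2C_1(C_T\rho+1)$. Suppose that, for some $\tau\le T$,
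\begin{equation}\label{equ:boot}
\|w\|_{X^{1/2}([0,\tau])}\le\Lambda .
\end{equation}
We work on $[0,\tau]$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $\bu$ and $\tau$, and $F\approx G$ means $\|F-G\|_{L^{4/3}_{t,x}}=o(1)$. Repeated use of Lemma \ref{lem:comm} gives
\begin{gather*}
A\bigl[(Aw)^3\bigr]\approx v\,(Aw)^2\approx A\bigl[v\,w\,Aw\bigr]\approx v^2w,\\
A^3\bigl[(Aw)^3\bigr]\approx A^2[v^2w]\approx A[v^2Aw]\approx v^3 .
\end{gather*}
Also $\by-A^2\bu=(1-A^2)u_*\to0$ in $\cH^{1/2}$. Hence, with errors measured in $X^{1/2}$,
\begin{equation}\label{equ:system}
v=S\by-D(v^3)+o(1),\qquad w=S\bu-D(v^2w)+o(1).
\end{equation}
Subtract $u=S\by-D(u^3)$ from the first equation. The potential $u^2+uv+v^2$ is $O(K^2+\Lambda^2)$ in $L^2_{t,x}$, so Lemma \ref{lem:linear} with $s=\frac12$ gives
\begin{equation}\label{equ:close}
\|v-u\|_{X^{1/2}([0,\tau])}=o(1).
\end{equation}
In particular $\|v\|_{L^4_{t,x}}\le K+1$ for large $n$. Lemma \ref{lem:linear}, applied to the second equation in \eqref{equ:system}, now gives $\|w\|_{X^{1/2}([0,\tau])}\le C_1(C_T\rho+1)=\Lambda/2$ for large $n$.

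The left side of \eqref{equ:boot} is continuous in $\tau$ and is at most $\rho<\Lambda$ at $\tau=0$. So, once $n$ is large, \eqref{equ:boot} and \eqref{equ:close} hold with $\tau=T$ for every $\bu\in\Ball_R(u_*)$. When $M_n\ge|k_0|$, the functions $v$ and $w$ have the same $k_0$-th Fourier coefficient. Thus $d(\Phi(T)\by)=d(\Phi_A(T)\bu)+o(1)$, and Proposition \ref{prop:trunc} yields
\[
\sup_{\Ball_R(u_*)}d\circ\Phi(T)\ge\sup_{\Ball_R(u_*)}d\circ\Phi_A(T)-o(1)\ge R-o(1).
\]
Letting $n\to\infty$ proves \eqref{equ:concl}. \qed

\end{document}
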